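\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Closed embeddings of affine varieties into homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
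Every smooth affine variety of dimension $d$ is a closed subvariety of
the affine space of dimension $2d+1$. Which other targets have this
property? We prove that all quasi-affine homogeneous spaces of dimension
at least $2d+1$ do, provided that the acting group is connected, linear,
and has no nontrivial characters. In particular, such a group itself
contains all smooth affine $d$-folds if and only if its dimension is at
least $2d+1$. This settles a problem of Feller and van Santen. For an
arbitrary flexible target of dimension at least $2d+1$, we show that all
smooth affine $d$-folds embed as soon as the target receives a finite
morphism from affine $d$-space.
\end{abstract}

\maketitle

\section{Two motivating examples} \label{sec:Motivating}

\subsection{Curves in $\SL_2$} \label{ssec:SL2}

Let $Z \subseteq \A^M$ be a smooth closed curve. To map $Z$ into $\SL_2$,
we may choose affine-linear functions $a_1,\ldots,a_{2s}$ on $\A^M$ and
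form the product
\[
g(z):=\begin{bmatrix} 1 & a_1(z) \\ 0 & 1 \end{bmatrix}
\begin{bmatrix} 1 & 0 \\ a_2(z) & 1 \end{bmatrix} \cdots
\begin{bmatrix} 1 & a_{2s-1}(z) \\ 0 & 1 \end{bmatrix}
\begin{bmatrix} 1 & 0 \\ a_{2s}(z) & 1 \end{bmatrix}.
\]
Two points of $Z$ depend on two parameters, whereas having the same image
imposes three conditions. So for a long product and general $a_i$ one
expects $g$ to be injective, and similarly to have injective
differentials. For a closed embedding we need, in addition, that $g$ has a
pole at every puncture of $Z$. On a curve this is not hard to arrange. But
on a variety of higher dimension each $a_i$ vanishes somewhere at
infinity, and there the product may suffer cancellations that are
difficult to keep track of.

Here is a way to avoid looking at these cancellations. Choose a regular
function $p$ on $Z$ with a pole at every puncture, and set
\[
F(z):=g(z)\cdot f(z), \quad \text{where } 
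f(z):=\begin{bmatrix} 1 & p(z)^m \\ 0 & 1 \end{bmatrix}.
\]
At a given puncture, write $\|\cdot\|$ for the largest pole order among
the entries of a matrix. From $f=g^{-1}F$ we get
\[ \|F\| \geq \|f\|-\|g^{-1}\| \geq m-\|g\|. \]
Now $\|g\|$ has an upper bound that is independent of the $a_i$. Hence for
large $m$ the map $F$ is finite for {\em every} choice of the $a_i$, and
these functions remain available for separating points and tangent
vectors. The slowly growing factor $g$ takes care of injectivity, and the
rapidly growing factor $f$ takes care of closedness.

\subsection{Tenfolds in $\SO_7$} \label{ssec:SO7}

If $\dim Z=d$, then by Noether normalisation a rapidly growing factor can
be made out of any finite morphism from $\A^d$ to the target. The group
$\SO_7$ has dimension $21$, and the product of two opposite maximal
unipotent subgroups is a closed copy of $\A^{18}$ in it. This leaves ample
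room for $d=10$, and leads to the following statement, which to our
knowledge is new.

\begin{prop} \label{prop:SO7}
Every smooth affine variety of dimension $10$ admits a closed embedding
into $\SO_7$.
\end{prop}

The number $10$ cannot be increased, and the analogous statement holds for
all semisimple groups; see Corollary~\ref{cor:Groups}.

\subsection*{Organisation}
Section~\ref{sec:Intro} fixes the setting, states Theorems~\ref{thm:Main},
\ref{thm:Criterion} and~\ref{thm:Half}, and compares them with earlier
work. The embedding criterion, Theorem~\ref{thm:Criterion}, is proved in
Section~\ref{sec:Proofs}. In Section~\ref{sec:Examples} we verify its
hypothesis, first for groups and then for homogeneous spaces, and we end
with some targets that need not be homogeneous.

\section{Introduction and results} \label{sec:Intro}

We work over an algebraically closed field $k$ of characteristic zero.
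Varieties are reduced but not necessarily irreducible, algebraic groups
are linear, and {\em embedding} always means closed embedding. For an
affine variety $Z$ with Zariski tangent bundle $TZ$, put
\[ \ED(Z):=\max(2\dim Z+1,\ \dim TZ). \]
For smooth $Z$ this equals $2\dim Z+1$. By a theorem of Holme
\cite{Holme75}, also found by Kaliman \cite{Kaliman91} and Srinivas
\cite{Srinivas91}, $Z$ embeds into $\A^n$ whenever $n \geq \ED(Z)$. This
is the algebraic counterpart of the weak Whitney embedding theorem. We
are interested in other targets.

\begin{de}
A connected algebraic group is {\em characterless} if it has no nontrivial
homomorphism to the multiplicative group. A smooth, irreducible,
quasi-affine variety $X$ is {\em flexible} if each tangent space of $X$ is
spanned by velocity vectors of $\Ga$-actions on $X$.
\end{de}

A characterless group is a semidirect product $R \rtimes L$ with $R$
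unipotent and $L$ semisimple. Its Lie algebra is therefore spanned by the
Lie algebras of subgroups isomorphic to $\Ga$, and its quasi-affine
homogeneous spaces are flexible. See \cite{AFKKZ13} for background on
flexibility.

Our main result is the following.

\begin{thm} \label{thm:Main}
Let $X$ be a quasi-affine homogeneous space of a characterless group. Then
every affine variety $Z$ with $\ED(Z) \leq \dim X$ embeds into $X$.
\end{thm}

Neither hypothesis on $X$ can be dropped: a flag variety contains no
closed affine curve, and a torus contains no affine line.

Feller and van Santen \cite[Corollary 4.4]{FvS23}, adapting an argument of
Bloch, Murthy and Szpiro \cite{BMS89}, showed that for each algebraic
group $G$ of dimension $n \geq 1$ and each $d \geq n/2$ some smooth affine
variety of dimension $d$ does not embed into $G$. So for groups we obtain
a complete answer.

\begin{cor} \label{cor:Groups}
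Let $G$ be a characterless group and let $d \geq 1$. All smooth affine
varieties of dimension $d$ embed into $G$ if and only if
$\dim G \geq 2d+1$.
\end{cor}

The proof of Theorem~\ref{thm:Main} has two independent halves, which are
linked by the following invariant.

\begin{de}
For a variety $X$, let $\delta(X)$ be the largest $d$ for which there is a
finite morphism $\A^d \to X$.
\end{de}

\begin{thm} \label{thm:Criterion}
Let $X$ be a flexible variety and $Z$ an affine variety with
$\ED(Z) \leq \dim X$ and $\dim Z \leq \delta(X)$. Then $Z$ embeds into
$X$. In particular, for $2d+1 \leq \dim X$ the following are equivalent:
\begin{enumerate}
\item every smooth affine variety of dimension $d$ embeds into $X$;
\item $\A^d$ embeds into $X$;
\item $\delta(X) \geq d$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm:Half}
Every quasi-affine homogeneous space $X$ of a characterless group
satisfies $\delta(X) \geq \frac12 \dim X$.
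\end{thm}

Since $\ED(Z) \leq \dim X$ implies $\dim Z<\frac12 \dim X$, these two
theorems together give Theorem~\ref{thm:Main}.

\begin{re}
The problem for groups comes from \cite{FvS23}. There it is proved that a
smooth affine $d$-fold embeds into every simple group of dimension at
least $2d+2$. Semisimple groups are handled under a stronger assumption on
the dimension, and the bound $2d+1$ is reached for characterless groups of
dimension at most $8$. Whether $2d+1$ suffices in general was left open.
Kaliman then obtained the bound $\ED(Z)$ for products of special linear
groups and affine spaces and their finite quotients \cite{Kaliman21b}, and
for symplectic groups \cite{Kaliman25}. Among simple groups and for smooth
$Z$, this left the types $B_r$ and $D_r$ with $r$ odd (beyond the
coincidences with type $A$) and the type $E_7$. We know of no earlier
result for homogeneous spaces with arbitrary stabilisers. The holomorphic
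analogue, for Stein targets with the density property, is due to Andrist,
Forstneri\v{c}, Ritter and Wold \cite{AFRW16}.
\end{re}

\begin{re} \label{re:Kaliman}
Kaliman proved that $Z$ admits an injective immersion into any flexible
$X$ with $\dim X \geq \ED(Z)$, and asked whether one can always find a
closed embedding \cite[Theorem 3.7]{Kaliman21a}.
Theorem~\ref{thm:Main} answers this for homogeneous spaces. We do not
settle it for all flexible varieties, but Theorem~\ref{thm:Criterion}
reduces it to the case where $Z$ is an affine space. The closest earlier
criterion is \cite[Proposition 3.6]{Kaliman21b}, which requires control
over the leading forms of an equidimensional surjection from an affine
space onto $X$. In Theorem~\ref{thm:Criterion} any finite morphism from
$\A^{\dim Z}$ will do. Noether normalisation as a source of properness
also appears in \cite{FvS23}.
\end{re}

\section{Proofs} \label{sec:Proofs}

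The goal of this section is Theorem~\ref{thm:Criterion}. Throughout, $X$
is flexible of dimension $n \geq 1$.

A {\em word} is a finite sequence $w=(h_1,\ldots,h_l)$ of $\Ga$-actions on
$X$. For $t \in \A^l$ and $x \in X$ we put
\[ g_w(t):=h_l(t_l) \circ \cdots \circ h_1(t_1)
\quad \text{and} \quad \mu_{w,x}(t):=g_w(t)x. \]
Both $(t,x) \mapsto g_w(t)x$ and $(t,x) \mapsto g_w(t)^{-1}x$ are
morphisms. Let $J_{w,x} \subseteq \A^l$ be the closed set where the
derivative of $\mu_{w,x}$ is not surjective.

Repeating a word shrinks this set. The proof below is the argument that
Draisma uses to produce open multiplication maps in algebraic groups
\cite[Section 3]{Draisma20}. Statements of this kind for flexible
varieties can be found in \cite{AFKKZ13} and
\cite[Proposition 2.6 and Lemmas 3.1, 3.2]{Kaliman21b}.

\begin{lm} \label{lm:Word}
There is a word $w$, say of length $l$, with the following properties for
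all $x \in X$.
\begin{enumerate}
\item Every fibre of $\mu_{w,x}$ has codimension at least $n$ in $\A^l$.
\item For every $\xi \in T_xX$, the set of all
$(t,\tau) \in \A^l \times \A^l$ with
\[ d_t\mu_{w,x}(\tau)+d_x(g_w(t))(\xi)=0 \]
has codimension at least $n$.
\end{enumerate}
\end{lm}

\begin{proof}
As $X$ is Noetherian, finitely many $\Ga$-actions suffice to span all of
its tangent spaces. Arrange them in a word $u$ of length $s$. Then
$0 \notin J_{u,x}$, so $\dim J_{u,x} \leq s-1$ for every $x$.

Let $w$ consist of $n$ copies of $u$. Write
$t=(t^1,\ldots,t^n) \in (\A^s)^n$, and set $x_0:=x$ and
$x_i:=g_u(t^i)x_{i-1}$. If $t^i \notin J_{u,x_{i-1}}$ for some $i$, then
the partial derivative of $\mu_{w,x}$ with respect to $t^i$ is already
surjective, because the later blocks act by automorphisms. Hence on
$J_{w,x}$ we have $t^i \in J_{u,x_{i-1}}$ for all $i$. Since $x_{i-1}$
depends only on $t^1,\ldots,t^{i-1}$, it follows that
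$\dim J_{w,x} \leq n(s-1)=l-n$.

Outside $J_{w,x}$ the map $\mu_{w,x}$ is smooth, which gives (1). For
$t \notin J_{w,x}$, the equation in (2) defines an affine subspace of
codimension $n$ in the variable $\tau$, and the remaining pairs lie in
$J_{w,x} \times \A^l$. This gives (2).
\end{proof}

Fix such a word and write $g:=g_w$. Also fix a closed subvariety
$Z \subseteq \A^M$, and let $V$ be the vector space of affine-linear maps
$\A^M \to \A^l$. For a morphism $f:Z \to X$ and $a \in V$, define
\[ f_a:Z \to X, \quad z \mapsto g(a(z))\,f(z). \]
The next proposition is a form of Kaliman's theorem on injective
immersions. What matters for us is that $V$ and $g$ are chosen {\em
before} $f$.

\begin{prop} \label{prop:Injective}
Suppose that $\ED(Z) \leq n$, and let $f:Z \to X$ be any morphism. Then
for general $a \in V$ the map $f_a$ is injective and has an injective
differential at every point.
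\end{prop}

\begin{proof}
Let $z \neq z'$ be points of $Z$. By Lemma~\ref{lm:Word}(1), the pairs
$(t,t')$ with $g(t)f(z)=g(t')f(z')$ form a set of codimension at least $n$
in $\A^l \times \A^l$. The linear map $a \mapsto (a(z),a(z'))$ is
surjective, so the $a$ with $f_a(z)=f_a(z')$ form a set of codimension at
least $n$ in $V$. Hence the triples $(a,z,z')$ with $z \neq z'$ and
$f_a(z)=f_a(z')$ form a variety of dimension at most
$\dim V-n+2\dim Z<\dim V$. It does not dominate $V$.

Next let $0 \neq v \in T_zZ \subseteq k^M$. The linear map
$a \mapsto (t,\tau):=(a(z),d_za(v))$ is surjective, and
\[ d_zf_a(v)=d_t\mu_{w,f(z)}(\tau)+d_{f(z)}(g(t))(d_zf(v)). \]
By Lemma~\ref{lm:Word}(2), the triples $(a,z,v)$ with $v \neq 0$ and
$d_zf_a(v)=0$ form a variety of dimension at most
$\dim V-n+\dim TZ \leq \dim V$. Its nonempty fibres over $V$ have positive
dimension, since $v$ can be scaled. So it does not dominate $V$ either.
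\end{proof}

It remains to choose $f$ such that all $f_a$ are finite. For this we need
a notion of pole order on varieties that may not be affine. We use the
local height with respect to the boundary, as in \cite{Silverman87}.

Let $K:=k((\epsilon))$. For each quasi-projective variety $Y$ that occurs,
fix a projective variety $\overline{Y}$ containing $Y$ as a dense open
subset, and an ideal sheaf with zero set $\overline{Y} \setminus Y$. A
point $y \in Y(K)$ extends to a $k[[\epsilon]]$-point of $\overline{Y}$,
along which this ideal sheaf generates an ideal $(\epsilon^j)$. We set
$|y|:=j$. For $Z$ and for affine spaces we take the closure in projective
space and the ideal of the hyperplane at infinity. Then $|y|$ is the
largest pole order of a coordinate of $y$, or $0$ if there is no pole. On
a product we take the product of the compactifications and of the ideals,
so that $|(y,y')|=|y|+|y'|$.

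\begin{lm} \label{lm:Size}
Let $h:Y \to Y'$ be a morphism of quasi-projective varieties.
\begin{enumerate}
\item There is a constant $c$ with $|h(y)| \leq c|y|$ for all
$y \in Y(K)$.
\item The morphism $h$ is proper if and only if there is a constant $c$
with $|y| \leq c|h(y)|$ for all $y \in Y(K)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\Gamma \subseteq \overline{Y} \times \overline{Y'}$ be the closure of
the graph of $h$, and identify $Y$ with that graph. Let $\mathcal{I}$ and
$\mathcal{I}'$ be the ideal sheaves on $\Gamma$ generated by the two
boundary ideals. The zero set of $\mathcal{I}$ is $\Gamma \setminus Y$,
and that of $\mathcal{I}'$ is $\Gamma \setminus \Gamma'$, where
$\Gamma':=\Gamma \cap (\overline{Y} \times Y')$. Since
$Y \subseteq \Gamma'$, the Nullstellensatz gives
$\mathcal{I}^c \subseteq \mathcal{I}'$ for some $c$. This proves (1).

The variety $\Gamma'$ is proper over $Y'$ and contains $Y$ as a dense open
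subset. So $h$ is proper if and only if $Y=\Gamma'$. In that case
$(\mathcal{I}')^c \subseteq \mathcal{I}$ for some $c$, which gives the
inequality in (2). Otherwise, take an irreducible curve in $\Gamma$ that
meets $Y$ and passes through a point of $\Gamma' \setminus Y$. A branch of
it at that point yields a $y \in Y(K)$ with $|y|>0=|h(y)|$.
\end{proof}

\begin{prop} \label{prop:Finite}
If $\dim Z \leq \delta(X)$, then there is a morphism $f:Z \to X$ such that
$f_a$ is finite for all $a \in V$.
\end{prop}

\begin{proof}
Put $d:=\dim Z$. Choose finite morphisms
$p=(p_1,\ldots,p_d):Z \to \A^d$ and $\phi:\A^d \to X$. By
Lemma~\ref{lm:Size} there is a positive integer $c$ such that
\[ |z| \leq c|p(z)|, \qquad |y| \leq c|\phi(y)|, \qquad
|g(t)^{-1}x| \leq c(|t|+|x|) \]
for all $K$-points $z,y,t,x$ of $Z,\A^d,\A^l,X$, respectively. Set
$m:=c^3+1$ and
\[ f(z):=\phi(p_1(z)^m,\ldots,p_d(z)^m). \]
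The first two inequalities give $m|z| \leq cm|p(z)| \leq c^2|f(z)|$. Now
let $a \in V$. Since $a$ is affine-linear we have $|a(z)| \leq |z|$, and
so the third inequality gives
\[ |f(z)|=|g(a(z))^{-1}f_a(z)| \leq c(|z|+|f_a(z)|). \]
Together, $m|z| \leq c^3|z|+c^3|f_a(z)|$, that is,
$|z| \leq c^3|f_a(z)|$. By Lemma~\ref{lm:Size}, $f_a$ is proper. As $Z$ is
affine, $f_a$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
Take $f$ from Proposition~\ref{prop:Finite}, and then take $a$ from
Proposition~\ref{prop:Injective}. The morphism $f_a$ is finite, injective,
and has injective differentials, so it is an embedding. This also proves
the implication (3)$\Rightarrow$(1), and the implications
(1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.
\end{proof}

\section{Examples} \label{sec:Examples}

We write $R_u(H)$ for the unipotent radical of an algebraic group $H$, and
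call $H$ reductive if $R_u(H)$ is trivial, whether or not $H$ is
connected. Recall that homogeneous spaces of unipotent groups are affine
spaces, and that orbits of unipotent groups on affine varieties are closed
\cite[Proposition I.4.10]{Borel91}.

\subsection{The case of groups} \label{ssec:Groups}

\begin{lm} \label{lm:Product}
If $U_1,U_2$ are closed unipotent subgroups of an algebraic group $S$ with
$U_1 \cap U_2=\{1\}$, then the multiplication map $U_1 \times U_2 \to S$
is an embedding.
\end{lm}

\begin{proof}
Up to inversion on $U_2$, this is the orbit map at $1$ for the action
$(u_1,u_2)s=u_1su_2^{-1}$. The orbit is closed and the stabiliser is
trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Groups} and
Proposition~\ref{prop:SO7}]
Write $G=R \rtimes L$. Let $r$ be the rank of $L$ and let $U,U^-$ be
opposite maximal unipotent subgroups of $L$. By Lemma~\ref{lm:Product},
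$RU \cdot U^-$ is a closed affine space of dimension $\dim G-r$ in $G$.
Since $3r \leq \dim L$, we get $\delta(G) \geq \frac23 \dim G$. So if
$\dim G \geq 2d+1$, then Theorem~\ref{thm:Criterion} applies. The converse
is the result from \cite{FvS23} quoted before the corollary. The
proposition is the case $G=\SO_7$, $d=10$.
\end{proof}

\subsection{The case of simple groups with reductive stabilisers}

In a homogeneous space, unipotent orbits can be too small for
Theorem~\ref{thm:Half}: the quotient of $\SL_3$ by a one-dimensional torus
has dimension $7$, while its unipotent orbits have dimension at most $3$.
We will therefore need additional directions. To prepare for an induction,
we also ask that our finite morphisms lift to the group.

\begin{de}
A homogeneous space $X$ of $G$ is {\em wide} if there are an integer
$d \geq \frac12 \dim X$, a morphism $\psi:\A^d \to G$ and a point
$x \in X$ such that $t \mapsto \psi(t)x$ is finite.
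\end{de}

Multiplying $\psi$ on the right by a constant, we can move $x$ to any
point of $X$.

In this subsection $G$ is simple of rank $r$, with Lie algebra $\fg$ and
Killing form $\kappa$. Fix opposite Borel subgroups $B=TU$ and $B^-$, let
$\ft,\fu$ be the Lie algebras of $T,U$, and let $\fg_\gamma$ be the root
spaces. We view coroots $\gamma^\vee$ as elements of $\ft$.

\begin{lm} \label{lm:Complement}
For every subspace $\fh \subseteq \fg$ there are a $B$-stable subspace
$\fm \subseteq \fg$ and an element $g \in G$ with
$\fg=\fm \oplus \Ad(g)\fh$.
\end{lm}

\begin{proof}
By Borel's fixed point theorem, the closure of the orbit of $\fh$ in the
Grassmannian contains a $B^-$-stable subspace $\fa$. Being complementary
to a given subspace is an open condition, so it suffices to find a
$B$-stable complement to $\fa$.

Write $\fa=\fa_0 \oplus \bigoplus_{\gamma \in \Theta} \fg_\gamma$ with
$\fa_0 \subseteq \ft$. Let $\ft_1$ be the span of the $\beta^\vee$ with
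$\beta>0$ and $\beta \in \Theta$, and let $\ft_2$ be the span of the
$\beta^\vee$ with $\beta>0$ and $-\beta \notin \Theta$. Stability under
$B^-$ gives $\ft_1 \subseteq \fa_0 \subseteq \ft_2^\perp$, where
orthogonal complements are taken in $\ft$. The Killing form is
nondegenerate on every subspace spanned by coroots. Hence
\[ \ft_2 \subseteq \ft_1^\perp, \qquad \ft_2 \cap \fa_0=0, \qquad
\ft_1^\perp+\fa_0=\ft. \]
We can therefore choose a complement $\fm_0$ to $\fa_0$ in $\ft$ with
$\ft_2 \subseteq \fm_0 \subseteq \ft_1^\perp$. Put
$\fm:=\fm_0 \oplus \bigoplus_{\gamma \notin \Theta} \fg_\gamma$. This is a
$T$-stable complement to $\fa$, and we check that it is stable under
$\fg_\beta$ for each $\beta>0$.

If $\beta \in \Theta$, then $\beta$ vanishes on $\ft_1^\perp$; so
$[\fg_\beta,\fm_0] \subseteq \fm$ whether or not $\beta \in \Theta$. If
$-\beta \notin \Theta$, then
$[\fg_\beta,\fg_{-\beta}] \subseteq \ft_2 \subseteq \fm$. Finally, if
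$\gamma \notin \Theta$ and $\beta+\gamma$ is a root, then
$\beta+\gamma \notin \Theta$, for otherwise
$\fg_\gamma=[\fg_{-\beta},\fg_{\beta+\gamma}]$ would lie in $\fa$.
\end{proof}

\begin{prop} \label{prop:Simple}
If $G$ is simple and $H \subseteq G$ is a closed reductive subgroup, then
$X=G/H$ is wide.
\end{prop}

\begin{proof}
The map $G/H^\circ \to G/H$ is finite, so we may assume that $H$ is
connected. Note that $X$ is affine, and put $n:=\dim X$. Let $\fh$ be the
Lie algebra of $H$ and choose $\fm$ as in Lemma~\ref{lm:Complement}. Let
$\omega$ and $\eta$ span the top exterior powers of $\fm$ and $\fh$. Being
connected and reductive, $H$ fixes $\eta$. After identifying the top
exterior power of $\fg$ with $k$, we obtain a regular function
\[ q:X \to k, \quad gH \mapsto \omega \wedge g\eta. \]
It is nonzero at $gH$ exactly when $\fm \cap \Ad(g)\fh=0$; in particular
$q \neq 0$. Also $q(sgH)=s^{-1}\omega \wedge g\eta$ for $s \in G$. This
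has the following consequence.

\smallskip
\noindent $(*)$ {\em If $S \subseteq G$ is a closed connected subgroup
that fixes $\omega$ and whose Lie algebra lies in $\fm$, and if
$q(y) \neq 0$, then $S \to X$, $s \mapsto sy$, is finite.}
\smallskip

Indeed, the closed set on which $q$ takes the value $q(y)$ is $S$-stable,
and all of its points have finite stabilisers in $S$. So all orbits in it
have the same dimension and are closed, and the orbit maps are finite.

Put $m_0:=\dim(\fm \cap \ft)$ and $m_+:=\dim(\fm \cap \fu)$, and let
\[ \Psi:=\{\beta>0 \mid \fg_\beta \subseteq \fm,\
\fg_{-\beta} \not\subseteq \fm\}. \]
If $\beta>0$ and $\fg_{-\beta} \subseteq \fm$, then by $B$-stability
$\beta^\vee \in \fm$ and $\fg_\beta \subseteq \fm$. Therefore
\begin{equation} \label{eq:Count}
n=2m_++m_0-|\Psi|,
\end{equation}
and $\omega$ is a highest weight vector of weight
$\lambda:=\sum_{\beta \in \Psi} \beta$. In particular, $\lambda$ is
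dominant.

If $|\Psi| \geq m_0$, then $m_+ \geq n/2$ by \eqref{eq:Count}, and we are
done by applying $(*)$ to the unipotent group $\exp(\fm \cap \fu)$. From
now on we assume that $|\Psi|<m_0$, and hence that $|\Psi|<r$.

We first show that $\fm$ contains $\ft$, $\fu$, and $\fg_{-\alpha}$ for
every simple root $\alpha$. By $B$-stability, if $\beta \in \Psi$ and
$\alpha$ is a simple root such that $\beta+\alpha$ is a root, then
$\beta+\alpha \in \Psi$. Any simple root is joined to the highest root
$\theta$ by a chain of such steps, and this chain contains at least $r$
roots. So $\Psi$ contains no simple root. Now suppose that a simple root
$\alpha$ does not vanish on $\fm \cap \ft$; there is one because $m_0>0$.
Then $\fg_\alpha \subseteq \fm$. Since $\alpha \notin \Psi$, we get
$\fg_{-\alpha} \subseteq \fm$ and $\alpha^\vee \in \fm$. Hence the
neighbours of $\alpha$ in the Dynkin diagram do not vanish on
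$\fm \cap \ft$ either. The diagram is connected, so $\fm$ contains all
$\fg_{-\alpha}$ and all $\alpha^\vee$. Thus it contains $\ft$, and then
also $\fu$.

Equation \eqref{eq:Count} now reads
\[ n=2\dim U+e, \quad \text{where } e:=r-|\Psi| \geq 1. \]
Let $I$ be the set of simple roots $\alpha$ with
$\langle \lambda,\alpha^\vee \rangle=0$. The coroot $\theta^\vee$ is a
combination of all simple coroots with positive integer coefficients.
Moreover $\langle \beta,\theta^\vee \rangle \leq 1$ for all roots
$\beta \neq \theta$, because $\theta$ is long. Hence
\begin{equation} \label{eq:Theta}
r-|I| \ \leq\ \sum_{\alpha \text{ simple}}
\langle \lambda,\alpha^\vee \rangle
\ \leq\ \langle \lambda,\theta^\vee \rangle \ \leq\ |\Psi|+1,
\end{equation}
and so $|I| \geq e-1$.

Suppose that $I$ is nonempty. The stabiliser $P$ of the line $k\omega$ is
the standard parabolic subgroup attached to $I$. Its Lie algebra lies in
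$\fm$, since $\fm$ is $P$-stable and contains $\ft$. So $(*)$ applies to
$S:=[P,P]$. This group contains $U$, as well as the unipotent group
$U_I^-$ generated by the root subgroups for the $-\alpha$ with
$\alpha \in I$. By Lemma~\ref{lm:Product}, $U \cdot U_I^-$ is a closed
affine space in $S$ of dimension at least $\dim U+|I|$. As
$2|I| \geq |I|+1 \geq e$, this dimension is at least $n/2$, and we are
done.

Finally, suppose that $I$ is empty. Then $e=1$, and \eqref{eq:Theta}
forces $\langle \lambda,\alpha^\vee \rangle=1$ for all simple $\alpha$. We
need one direction besides those of $U$. To find it, we split a level set
of $q$ as in Knop's proof \cite{Knop94} of the local structure theorem.
Let $X_c$ be the set where $q$ takes a given nonzero value $c$, chosen
such that $X_c \neq \emptyset$. It is closed in $X$ and $U$-stable. Define
$\nu:X_c \to \fg$ by
\[ \kappa(\nu(gH),\xi)=c^{-1}\,(\xi\omega) \wedge g\eta
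\quad \text{for all } \xi \in \fg. \]
This map is $U$-equivariant. As $\omega$ is a highest weight vector, $\nu$
takes values in $t_\lambda+\fu$, where $t_\lambda \in \ft$ corresponds to
$\lambda$ under $\kappa$. Since $\lambda$ is strictly dominant,
$t_\lambda$ is regular, and $u \mapsto \Ad(u)t_\lambda$ is an isomorphism
from $U$ to $t_\lambda+\fu$. So, with $\Sigma:=\nu^{-1}(t_\lambda)$, the
action map $U \times \Sigma \to X_c$ is an isomorphism.

Take $y=gH \in \Sigma$, a simple root $\alpha$, and
$0 \neq \xi \in \fg_{-\alpha}$. From $\kappa(t_\lambda,\xi)=0$ we get
$(\xi\omega) \wedge g\eta=0$, and from
$\langle \lambda,\alpha^\vee \rangle=1$ we get $\xi^2\omega=0$. Therefore
\[ q(\exp(t\xi)y)=(\omega-t\xi\omega) \wedge g\eta=c
\quad \text{for all } t. \]
Thus $\exp(t\xi)y=u(t)\sigma(t)$ for morphisms $u:\A^1 \to U$ and
$\sigma:\A^1 \to \Sigma$. If $\sigma$ were constant, then this curve would
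lie in $Uy$, and so $\xi \in \fu+\Ad(g)\fh$. This is impossible, because
$\fu \oplus k\xi \subseteq \fm$ and $\fm \cap \Ad(g)\fh=0$. A nonconstant
morphism from $\A^1$ to an affine variety is finite. Hence the map
\[ U \times \A^1 \to X_c \cong U \times \Sigma, \quad
(v,t) \mapsto v\exp(t\xi)y=(v\,u(t),\sigma(t)) \]
is finite. Its source has dimension $\dim U+1>n/2$.
\end{proof}

\begin{ex}
Each of the three cases in this proof occurs. For $\SL_2/T$ we have
$\fm=\ft \oplus \fu$ and $|\Psi|=m_0=1$. For $\SL_2$ itself we have
$\fm=\fg$ and $\lambda=0$, so $I$ is nonempty. For the quotient of $\SL_3$
by a one-dimensional torus, $\fm$ is the sum of $\ft$ and all root spaces
except $\fg_{-\theta}$. Here $\lambda=\theta$ and $I$ is empty, and the
proof gives a finite morphism from $\A^4$.
\end{ex}

\subsection{The case of general homogeneous spaces}

We pass from simple groups to characterless ones by repeated use of the
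following observation.

\begin{lm} \label{lm:Fibration}
Let $\pi:X \to X'$ be an equivariant morphism of $G$-varieties, let
$x' \in X'$, and put $Y:=\pi^{-1}(x')$. If $\psi:\A^d \to G$ is a morphism
such that $t \mapsto \psi(t)x'$ is finite, then so is
\[ \A^d \times Y \to X, \quad (t,y) \mapsto \psi(t)y. \]
\end{lm}

\begin{proof}
The map $(t,y) \mapsto (t,\psi(t)y)$ identifies $\A^d \times Y$ with
$\A^d \times_{X'} X$, and finiteness is preserved by base change.
\end{proof}

\begin{lm} \label{lm:Semisimple}
If $G$ is semisimple and $H$ is a closed reductive subgroup, then $G/H$ is
wide.
\end{lm}

\begin{proof}
Passing to the simply connected cover, we may assume that $G$ is a product
of simple groups. We use induction on their number. Write
$G=G_1 \times G'$ with $G_1$ simple. The projection
$G/H \to G/G_1H=G'/H'$, where $H'$ is the image of $H$ in $G'$, has fibre
$G_1/(G_1 \cap H)$. Both $H'$ and the normal subgroup $G_1 \cap H$ of $H$
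are reductive. So the base is wide by induction, via a morphism $\psi'$
into $G'$, and the fibre is wide by Proposition~\ref{prop:Simple}, via a
morphism $\psi_1$ into $G_1$. By Lemma~\ref{lm:Fibration}, the morphism
$(t',t) \mapsto \psi'(t')\psi_1(t)$ shows that $G/H$ is wide.
\end{proof}

\begin{lm} \label{lm:Radical}
If $G$ is characterless and $H$ is a closed subgroup with
$R_u(H) \subseteq R_u(G)$, then $\delta(G/H) \geq \frac12 \dim G/H$.
\end{lm}

\begin{proof}
Write $G=R \rtimes L$. The image $H'$ of $H$ in $L$ is reductive, so
$G/RH=L/H'$ is wide by Lemma~\ref{lm:Semisimple}. The fibre of
$G/H \to G/RH$ is the affine space $R/(R \cap H)$. Now apply
Lemma~\ref{lm:Fibration}.
\end{proof}

The last ingredient is Sukhanov's description of quasi-affine homogeneous
spaces \cite{Sukhanov90}; see also \cite[\S7]{Grosshans97}. It says that
if $G$ and $H \subseteq G$ are connected and $G/H$ is quasi-affine, then
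there is a highest weight vector $v$ in an irreducible $G$-module whose
stabiliser $Q$ satisfies $H \subseteq Q$ and $R_u(H) \subseteq R_u(Q)$.

\begin{proof}[Proof of Theorem~\ref{thm:Half}]
Write $X=G/H$ and $G=R \rtimes L$. The finite cover $G/H^\circ$ of $X$ is
again quasi-affine, so we may assume that $H$ is connected. Take $v$ and
$Q$ as in Sukhanov's theorem; note that $R$ acts trivially on the module.
Let $P \supseteq Q$ be the stabiliser of the line $kv$. Let $M$ be a Levi
subgroup of the parabolic subgroup $P \cap L$ of $L$, and let $N$ be the
unipotent radical of the opposite parabolic subgroup of $L$. Then
$P=R_u(P) \rtimes M$ and $\dim G/P=\dim N$. Since $Q$ is the kernel of a
character of $P$, we have $R_u(Q)=R_u(P)$.

The group $S:=R_u(P) \rtimes [M,M]$ is characterless, contained in $Q$,
and normal in $P$. The quotient $P/S$ is a torus whose dimension is the
number of simple roots of $L$ that are not roots of $M$. So
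$\dim P/S \leq \dim N$. Put $Y_0:=SH/H \cong S/(S \cap H)$, a closed
subvariety of $Q/H$. Then
\begin{equation} \label{eq:Dim}
\dim X=\dim G/P+\dim P/SH+\dim Y_0 \leq 2\dim N+\dim Y_0.
\end{equation}
As $S \cap H$ is normal in $H$, we have
$R_u(S \cap H) \subseteq R_u(H) \subseteq R_u(P)=R_u(S)$. So
$\delta(Y_0) \geq \frac12 \dim Y_0$ by Lemma~\ref{lm:Radical}.

Finally, consider the projection $X \to G/Q \cong Gv$, with fibre $Q/H$.
The orbit $Nv$ is closed in the module and $N \cap Q=\{1\}$, so the orbit
map $N \to Gv$ is an embedding. By Lemma~\ref{lm:Fibration}, the map
$N \times Y_0 \to X$ is finite. With \eqref{eq:Dim} we conclude that
\[ \delta(X) \geq \dim N+\delta(Y_0) \geq \tfrac12 \dim X. \qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\subsection{On a question by Kaliman}

We return to the question in Remark~\ref{re:Kaliman}. By
Theorem~\ref{thm:Criterion}, it has a positive answer for every flexible
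$X$ with $\delta(X) \geq \frac12 \dim X$. This class of varieties is
closed under products, since
$\delta(X \times X') \geq \delta(X)+\delta(X')$.

\begin{cor}
Let $X$ be a product of varieties of the following kinds:
\begin{enumerate}
\item quasi-affine homogeneous spaces of characterless groups;
\item flexible surfaces;
\item smooth irreducible affine varieties without nonconstant invertible
functions on which a connected reductive group acts with a dense orbit.
\end{enumerate}
Then every affine variety $Z$ with $\ED(Z) \leq \dim X$ embeds into $X$.
\end{cor}

\begin{proof}
It suffices to show that each factor $Y$ is flexible and satisfies
$\delta(Y) \geq \frac12 \dim Y$. For (1) this is
Theorem~\ref{thm:Half}. For (2), a nontrivial $\Ga$-orbit gives a finite
morphism $\A^1 \to Y$, because $Y$ is quasi-affine.

In case (3), let $G$ be the reductive group. Its invariants on $Y$ are
constant, so by Luna's slice theorem \cite{Luna73} the variety $Y$ is a
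$G$-equivariant vector bundle over some $G/H$ with $H$ reductive. The base
has no nonconstant invertible functions, so the torus $G/[G,G]H$ is
trivial. Thus the base is an affine homogeneous space of the semisimple
group $[G,G]$, with reductive stabiliser. The $\Ga$-subgroups of $[G,G]$
and the translations along global sections show that $Y$ is flexible. The
bound on $\delta(Y)$ follows from Lemmas~\ref{lm:Semisimple}
and~\ref{lm:Fibration}.
\end{proof}

Case (3) includes all smooth affine spherical varieties without
nonconstant invertible functions.

\begin{re}
We do not know whether every flexible variety $X$ satisfies
$\delta(X) \geq \lfloor (\dim X-1)/2 \rfloor$. By
Theorem~\ref{thm:Criterion}, this inequality is equivalent to a positive
answer to Kaliman's question for $X$. The first undecided case is whether
every flexible fivefold receives a finite morphism from $\A^2$.
\end{re}

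\begin{thebibliography}{99}

\bibitem{AFRW16}
R.~Andrist, F.~Forstneri\v{c}, T.~Ritter and E.~F.~Wold,
Proper holomorphic embeddings into Stein manifolds with the density
property, {\em J. Anal. Math.} 130 (2016), 135--150.

\bibitem{AFKKZ13}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and
M.~Zaidenberg, Flexible varieties and automorphism groups,
{\em Duke Math. J.} 162 (2013), 767--823.

\bibitem{BMS89}
S.~Bloch, M.~P.~Murthy and L.~Szpiro,
Zero cycles and the number of generators of an ideal,
{\em M\'em. Soc. Math. France} 38 (1989), 51--74.

\bibitem{Borel91}
A.~Borel, {\em Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Draisma20}
J.~Draisma, The irreducible control property in matrix groups,
arXiv:2005.13858.

\bibitem{FvS23}
P.~Feller and I.~van Santen,
Existence of embeddings of smooth varieties into linear algebraic groups,
{\em J. Algebraic Geom.} 32 (2023), 729--786.

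\bibitem{Grosshans97}
F.~D.~Grosshans, {\em Algebraic Homogeneous Spaces and Invariant Theory},
Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{Holme75}
A.~Holme, Embedding-obstruction for singular algebraic varieties in
$\PP^N$, {\em Acta Math.} 135 (1975), 155--185.

\bibitem{Kaliman91}
S.~Kaliman, Extensions of isomorphisms between affine algebraic
subvarieties of $k^n$ to automorphisms of $k^n$,
{\em Proc. Amer. Math. Soc.} 113 (1991), 325--334.

\bibitem{Kaliman21a}
S.~Kaliman, Lines in affine simplicial toric varieties, arXiv:2102.07170.

\bibitem{Kaliman21b}
S.~Kaliman, Holme type theorem for special linear groups,
arXiv:2104.09550.

\bibitem{Kaliman25}
S.~Kaliman, Embedding theorems for flexible varieties,
{\em Michigan Math. J.} 75 (2025), 601--614.

\bibitem{Knop94}
F.~Knop, The asymptotic behavior of invariant collective motion,
{\em Invent. Math.} 116 (1994), 309--328.

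\bibitem{Luna73}
D.~Luna, Slices \'etales,
{\em M\'em. Soc. Math. France} 33 (1973), 81--105.

\bibitem{Silverman87}
J.~H.~Silverman, Arithmetic distance functions and height functions in
Diophantine geometry, {\em Math. Ann.} 279 (1987), 193--216.

\bibitem{Srinivas91}
V.~Srinivas, On the embedding dimension of an affine variety,
{\em Math. Ann.} 289 (1991), 125--132.

\bibitem{Sukhanov90}
A.~A.~Sukhanov, Description of the observable subgroups of linear
algebraic groups, {\em Math. USSR-Sb.} 65 (1990), 97--108.

\end{thebibliography}

\end{document}
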